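# Learning ω-Regular Languages as Layered Automata: Passive and Active Learning in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löding and Walukiewicz (2025) proved that minimal history-deterministic co-Büchi automata can be learned from examples in polynomial time and from polynomial data. We extend this theorem to all ω-regular languages, represented by the layered automata of Casares, Löding and Walukiewicz (2026). We also give two algorithms that learn from membership and equivalence queries. The first runs in expected polynomial time for every fixed number of priorities, and in particular learns history-deterministic co-Büchi automata. The second is deterministic and polynomial for all ω-regular languages, provided that queried words may be written in compressed form.

## 1 Introduction

Regular languages of finite words can be learned efficiently, both from labelled examples [Gol78] and from queries [Ang87]. The reason is that the states of the minimal automaton are the residuals of the language. On infinite words residuals say much less: a prefix-independent language has only one, however large its automata are. For a long time, efficient learning of ω-automata was therefore confined to automata that are almost determined by their residuals.

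Löding and Walukiewicz [LW25] overcame this restriction for co-Büchi languages. Their passive learner is polynomial in time and data with respect to the minimal history-deterministic automaton. They proposed two further goals: going beyond the co-Büchi condition, and learning actively in the style of Angluin. We address both.

Our target model is that of *layered automata* [CLW26]. Every ω-regular language has a canonical minimal layered automaton. Its size is at most the number of states times the largest priority of any deterministic parity automaton for the language. For a co-Büchi language, it is at most twice the size of the minimal history-deterministic co-Büchi automaton. So our bounds are polynomial in these measures too.

**Contribution 1.** *We give a passive learner for all ω-regular languages that is polynomial in time and data with respect to the minimal layered automaton (Theorem 3.1).*

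This contains the learning theorem of [LW25], and the polynomials do not depend on the number of priorities.

**Contribution 2.** *For every fixed $d$, we give a randomized algorithm that learns layered automata with $d$ levels from ordinary membership and equivalence queries in expected polynomial time (Theorem 4.1).*

The case $d=2$ is the active learner asked for in [LW25]. The theorem also covers deterministic Büchi automata, and deterministic parity automata with any fixed number of priorities. The hypotheses are layered automata, not deterministic ones.

**Contribution 3.** *We give a deterministic polynomial-time active learner for all ω-regular languages whose membership queries are written as straight-line programs (Theorem 5.1).*

A teacher holding an automaton can answer such queries in polynomial time. We do not obtain the common strengthening of the last two results, namely uncompressed queries together with a polynomial independent of $d$.

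Section 2 introduces the model. Sections 3, 4 and 5 prove the three theorems and can be read independently. Section 6 discusses what remains open.

### 1.1 Related Work

Section 3 builds on [LW25]. Our construction of a word that isolates one component is a variant of their pointed pairs, now carried out inside a component that is already known. The layered model, its minimization and its polynomial consistency test are from [CLW26]. We use their minimization only to normalize our output.

The passive learners of [AFS20, BL21, BL22, BL24] are known to need only polynomial data under restrictions such as a bounded number of states per residual. Polynomial active learning was known for weak automata [MP95], and for parity automata when extra queries reveal information about the target automaton [MO22]. The learner of [LST24] for Büchi and co-Büchi automata is not polynomial in the size of the target automaton. Bohn, Li, Löding and Schewe [BLLS25] learn all ω-regular languages in time polynomial in certain families of DFAs. These families are incomparable in size with deterministic parity automata and can be exponentially larger.

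We use Angluin's algorithm $L^*$ [Ang87] and two ideas of Rivest and Schapire [RS93]. One is binary search in a counterexample. The other is to repair a candidate homing sequence by appending a randomly chosen experiment; Section 4.4 adapts it to a setting where only periodic words can be tested. Simulating an idealized algorithm by least witnesses in a sample is a standard method, also followed in [LW25].

## 2 Preliminaries

Fix a finite alphabet $\Sigma$. All our bounds are polynomial in $|\Sigma|$.

The states of a *layered automaton* form a finite forest $Q$. Roots have *level* 1, and children of a state of level $k$ have level $k+1$. A state counts as its own ancestor and descendant. Transitions are deterministic and preserve levels. They are total on roots and partial elsewhere. If $q\cdot a$ is defined and $p$ is the parent of $q$, then $p\cdot a$ is the parent of $q\cdot a$. All roots are reachable from an initial root $q_0$. The *size* is $|Q|$.

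A state *reads* a word if it has a run on it; otherwise we write $q\cdot w=\bot$. If $q\cdot w=q$, then $w$ is a *loop* at $q$, or *fixes* $q$.

A *thread* of $w\in\Sigma^\omega$ is an infinite run on a suffix $w'$, where $w=uw'$, that starts in a descendant of $q_0\cdot u$. It is *maximal* if no state on it has a child that reads the rest of the word. The automaton is *consistent* if, for every word, the levels of all maximal threads have the same parity. It then accepts the words for which this parity is even.

**Example 2.1.** Take one root and one child, both looping on $a,b,c$. Give the child two children, looping on $\{b,c\}$ and on $\{a,c\}$. This automaton accepts the words with infinitely many $a$ and infinitely many $b$.

A deterministic min-parity automaton with priorities in $\{1,\dots,d\}$ gives a consistent layered automaton whose level $k$ keeps the transitions of priority at least $k$. A minimal history-deterministic co-Büchi automaton gives one with two levels: the residuals, and the states with their safe transitions. Conversely, a two-level automaton becomes a history-deterministic co-Büchi automaton by adding all rejecting transitions that respect residuals [LW25, Section 2].

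**Theorem 2.2** ([CLW26]). *Every ω-regular language $L$ has a consistent layered automaton $\mathcal A_L$ such that every equivalent consistent layered automaton has a subautomaton with a surjective morphism onto $\mathcal A_L$. It can be computed in polynomial time from any consistent layered automaton for $L$.*

Throughout, the *target* is a consistent layered automaton for $L$ with state set $Q$, of least possible size $N$. Our algorithms have a parameter $n$, and we assume $n\ge N$ until we say otherwise. We write $\equiv$ for equality modulo 2.

The *colour* $\chi(w)$ is 0 if $w\in L$, and 1 otherwise. The *depth* of $w$ is the highest level of a thread of $w$ in the target. Thus $\chi(w)\equiv\operatorname{depth}(w)$.

A word *clears* $q$ if $q$ reads it and no child of $q$ does. A word read by $q$ clears $q$ whenever one of its factors clears the state from which that factor is read. A state $q$ is *periodic* for $v$ if $q\cdot v^\ell=q$ for some $\ell\geq1$. If $q$ reads $v^n$, then it reads $v^\omega$, and $q\cdot v^n$ is periodic.

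**Lemma 2.3.** *Let $v\neq\varepsilon$, and let $q_0\cdot u$ be the root of $p$.*

1. *If $v$ is a clearing loop at $p$, then $\chi(uv^\omega)\equiv\operatorname{level}(p)$.*
2. *If $p$ is periodic for $v$ and has no periodic child, then $v^n$ clears every $p\cdot v^i$, and $\chi(uv^\omega)\equiv\operatorname{level}(p)$.*

*Proof.* In (1), the run from $p$ is a maximal thread. In (2), a child of $p\cdot v^i$ that reads $v^n$ would reach a periodic state, and from there a periodic child of $p$. So a power of $v$ is a clearing loop at $p$, and (1) applies. ∎

**Lemma 2.4.** *Take two layered automata of size at most $n$, not necessarily distinct or consistent, with respective states $p,p'$.*

1. *One can decide in polynomial time whether $p,p'$ have a common nonempty clearing loop. If so, one can find such a loop of length at most $2(n+1)^4$.*
2. *If maximal threads of one word in the two automata visit $(p,p')$ simultaneously infinitely often, then such a loop exists. Moreover, some word of length at most $n^2$ leads to the roots of both states.*

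*Proof.* Both hypotheses imply that $p,p'$ have a common nonempty loop, and that for every child $r$ of either state some word leads $(p,p',r)$ to $(p,p',\bot)$. These are reachability conditions, with witnesses shorter than $(n+1)^3$. Conversely, given the witnesses, start with a shortest common nonempty loop. While some child survives, append the witness for the state it has reached. At most $2n$ witnesses are needed. The last claim is reachability among pairs of roots. ∎

In particular, inconsistency and inequivalence have short ultimately periodic witnesses, computable in polynomial time.

**Learning models.** A *sample* is a finite set of pairs $(u,v)$, each labelled by whether $uv^\omega\in L$. Its size is its total length. It is *characteristic* for a learner if the learner returns the same automaton for $L$ on every correctly labelled extension. A *membership query* asks for $\chi(uv^\omega)$. An *equivalence query* submits a consistent layered automaton. If that automaton is wrong, the answer is a counterexample $(u,v)$; we let $m$ bound its length.

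**The roots.** Given a function $\operatorname{row}$ on words, its *exploration* starts from $\varepsilon$, keeps the first word $s_g$ found for each row $g$, and sets $g\cdot a=\operatorname{row}(s_ga)$.

All three algorithms keep a finite set $E$ of ultimately periodic words and explore $\operatorname{row}(x)=(\chi(xw))_{w\in E}$. This gives an automaton $R$ with at most $N$ states. We write $R(u)$ for the state reached by $u$. A *mismatch* is a pair $(u,w)$ with $\chi(uw)\ne\chi(s_{R(u)}w)$. If $R(u)=R(u')$ and $\chi(uw)\neq\chi(u'w)$, then one of the two pairs is a mismatch.

**Lemma 2.5.** *From a mismatch, binary search finds a word whose addition to $E$ separates two target roots not separated before. This can happen at most $N-1$ times.*

*Proof.* The values $\chi(s_{R(u')}u''w)$, for $u=u'u''$, differ at the two extreme factorizations. Two consecutive factorizations with different values give a word separating some $s_ga$ from $s_{g\cdot a}$. These two words have equal rows. ∎

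For a nonempty loop $v$ at a hypothesis state $h$ with root $g\in R$, put $\chi(h,v)=\chi(s_gv^\omega)$.

## 3 Passive Learning

**Theorem 3.1.** *There is a polynomial-time passive learner whose output always agrees with its sample, and for which every ω-regular language $L$ has a characteristic sample of size polynomial in $N$. On the extensions of that sample it returns $\mathcal A_L$.*

For a co-Büchi language, $\mathcal A_L$ has at most two levels. Converting it and applying [AK22] gives the minimal history-deterministic co-Büchi automaton, which recovers the theorem of [LW25].

### 3.1 Overview and Challenges

We build the automaton from the top down. The main challenge is that the colour of a loop does not tell whether a child reads it, since a grandchild may reverse the colour. We first find a small set of words that close paths into loops and clear all deeper states. With these we can test whether a child reads a word, and then isolate one component at a time.

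We begin with an idealized algorithm that may use membership queries and *searches*. A search specifies a polynomial-time test, itself using membership queries, on a hypothesis state and at most two words of bounded length. It returns the least candidate that passes, or reports that none does. Candidates are ordered by length first. Put $B=4(n+1)^4$ and $B'=(n+2)B$.

### 3.2 Safe words

The hypothesis consists of *components*, each a deterministic automaton on one level. The first is $R$.

**Definition 3.2.** A component $H$ of level $k$ is *exact* if there are $D\subseteq Q$ and a surjection $\eta:D\to H$ such that:

- $D$ is the set of roots if $k=1$, and otherwise a strongly connected component (SCC) of level $\equiv k$;
- $\eta(q)\cdot a$ is defined iff $q\cdot a\in D$, and then it equals $\eta(q\cdot a)$;
- the roots of $q$ and $\eta(q)$ represent the same residual.

Fix an exact $H$. Consider the descendants of $D$ that have level $\equiv k+1$ and a nonempty clearing loop. Let $P$ consist of those that have no proper ancestor of this kind. Having a nonempty clearing loop is a property of SCCs, so $P$ is a union of SCCs. Extend $\eta$ to descendants of $D$ through their ancestors.

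For $q\in P$, let $\mathit{sf}(q)$ be the set of words labelling a path from $q$ inside its SCC. A word $w$ is *safe at* $h\in H$ if $w\in\mathit{sf}(q)$ for some $q\in P$ with $\eta(q)=h$. A word $t$ *closes* $(h,w)$ if $wt$ is a nonempty loop at $h$ and $\chi(h,wt)\equiv k+1$.

**Lemma 3.3.** *The word $w$ is safe at $h$ iff some $t$ closes $(h,w)$. In that case one can take $|t|\le B$.*

*Proof.* If $w\in\mathit{sf}(q)$, return to $q$ by a shortest path and append a short clearing loop. Lemma 2.3(1) gives the colour.

Conversely, $wt$ maps $\{q\in D:\eta(q)=h\}$ into itself, so it has a periodic state there. Choose a periodic descendant $p$ with no periodic child. By Lemma 2.3(2), $p$ has a clearing loop and level $\equiv k+1$. Its ancestor in $P$ is periodic, and hence reads $w$ inside its SCC. ∎

**Lemma 3.4.** *With at most $N^2+1$ searches, one can compute a set $T$ of polynomial total length that contains a closing word for every safe $(h,w)$ with $|w|\le B'$.*

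*Proof.* Start with $T=\emptyset$. Search for $h,w,t$, with $|w|\le B'$ and $|t|\le B$, such that $t$ closes $(h,w)$ but no member of $T$ does. Add $t(wt)^j$ to $T$ for $n\le j<2n$, and repeat.

Take $p$ as in the previous proof. When its period divides $j+1$, the added word leads $p\cdot w$ to $p$ and clears $p\cdot w$. Every nonempty word with these two properties closes $(h,w)$. So $T$ previously contained no such word for the pair $(p\cdot w,p)$, and there are at most $N^2$ pairs. ∎

Safety of words of length at most $B'$ can now be decided, positively and negatively, by $|T|$ membership queries.

**Lemma 3.5.** *Let $w$ be safe at $h$, with $|w|\le B$. With at most $N$ searches one can find a loop $y_0$ at $h$ such that $U=y_0w$ has length at most $nB$ and*
$$\{x: Ux\text{ is safe at }h\}=\mathit{sf}(r)$$
*for some $r$ in $S(U)=\{q\cdot U:q\in P,\ \eta(q)=h,\ U\in\mathit{sf}(q)\}$.*

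*Proof.* The left-hand side is always the union of $\mathit{sf}(r)$ over $r\in S(U)$. Start with $U=w$. Search for a loop $y$ at $h$ and a word $x$, both of length at most $B$, such that $yU$ and $Ux$ are safe at $h$ but $yUx$ is not. Replace $U$ by $yU$ and repeat. Since $\emptyset\ne S(yU)\subsetneq S(U)$, at most $N-1$ searches succeed.

For the final $U$, we construct a short loop $y$ at $h$ such that $S(yU)$ is nonempty and its states all have the same safe language. Follow simultaneously the runs from all $q\in P$ with $\eta(q)=h$, discarding a run when it leaves its SCC. Call $q$ *useful* if $cU\in\mathit{sf}(q)$ for some $c$ with $\eta(q)\cdot c=h$. Initially some state is useful. Usefulness persists along a run, and passes to any current state with a larger safe language.

While the current safe languages differ, choose a useful state $q$ whose safe language is maximal among them. Some current $q'$ has $\mathit{sf}(q)\not\subseteq\mathit{sf}(q')$. Read a word in the difference, of length less than $(n+1)^2$. This discards a run and keeps a useful one. After at most $n$ such steps, append a shortest $c$ for a useful state. The resulting $y$ has length at most $B$.

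Take $r\in S(yU)$. If some $r'\in S(U)$ had $\mathit{sf}(r')\not\subseteq\mathit{sf}(r)$, then $y$ and a shortest word in the difference would pass the last search. ∎

### 3.3 Idealized learning algorithm

1. Search for mismatches $(u,v^\omega)$ with $|u|,|v|\le B$, and extend $E$, until there is none.
2. For each component $H$, including those added later, compute $T$. Then repeat the following while a search finds $h\in H$ and a word $w$, with $|w|\le B$, that is safe at $h$ but read by no child of $h$.
   - Compute $U$ by Lemma 3.5.
   - Learn the minimal DFA of $\{x:Ux\text{ is safe at }h\}$ by $L^*$, using searches for shortest counterexamples. Remove its rejecting sink.
   - Add its product with $H$ as a new component, restricted to the part reachable from the initial state paired with $h\cdot U$. The parent of a pair is its entry in $H$.

All words tested for safety have length at most $B'$.

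**Lemma 3.6.** *The algorithm takes polynomially many steps and returns a consistent layered automaton for $L$ with at most $N$ states.*

*Proof.* After step 1, $R$ is the automaton of residuals. Otherwise some $s_ga$ and $s_{g\cdot a}$ would have different residuals, and Lemma 2.4 would give a short mismatch. So $R$ is exact.

A new component is exact for the SCC $D'$ of $r$, through the map $q\mapsto(\eta(q),\mathit{sf}(q))$. The word $w$ is read inside $D'$ from a state that $\eta$ maps to $h$. Hence $D'$ was not used for an earlier component below $H$. No state of $P$ is a proper ancestor of another. By induction, the sets $D$ of all components are therefore pairwise disjoint. This bounds the size by $N$, and with it the number of steps.

At the end, every word safe at $h$ is read by a child of $h$. Indeed, suppose $w\in\mathit{sf}(q)$ is a counterexample. Then each child of $h$ fails to read some loop at $q$, and hence one of length less than $(n+1)^2$. Concatenating such loops as in Lemma 2.4 gives a counterexample of length at most $B$. The search would have found it.

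Finally, suppose some maximal thread of the hypothesis has the wrong parity. Lemmas 2.4 and 2.3 give a state $h$ and a clearing loop $v$ at $h$ with $\chi(h,v)\not\equiv\operatorname{level}(h)$. Then $\varepsilon$ closes $(h,v)$. So $v$ is safe at $h$ and is read by a child, a contradiction. ∎

### 3.4 Passive learning algorithm

*Proof of Theorem 3.1.* Given a sample $S$, simulate the idealized algorithm for $n=1,2,\dots$ up to the size of $S$. Abandon a run if it exceeds its polynomial step bound, builds more than $n$ states, or asks a membership query outside a search that $S$ does not answer.

Simulate a search by trying all candidates whose words are factors of words in $S$. A test that needs an answer missing from $S$ counts as failed. Take the first result that is consistent and agrees with $S$, and minimize it by Theorem 2.2. If there is none, return a deterministic safety automaton accepting exactly the positive examples. All this takes polynomial time.

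For the characteristic sample, consider the idealized runs for $n\le N$, with the same cut-offs. Include:

- their membership queries outside searches;
- for each successful search, the queries of the test on the returned candidate, and an example containing its words as factors;
- a short counterexample to each consistent but incorrect result.

Pad the sample to size at least $N$. Its size is polynomial.

On a correctly labelled extension, a candidate that passes the simulated test also passes the real test. The least real candidate does pass the simulated test. So the runs for $n\le N$ are reproduced exactly. Incorrect results are rejected, and the result for $n=N$ is correct. ∎

## 4 Active Learning with a Bounded Number of Levels

**Theorem 4.1.** *Fix $d$. The languages of consistent layered automata with at most $d$ levels can be learned from membership and equivalence queries by a randomized algorithm in expected time polynomial in $N$ and $m$. Every hypothesis has at most $d$ levels, and the output is always correct.*

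By Theorem 2.2, we may assume that the target has at most $d$ levels.

### 4.1 Overview and Challenges

Searches are no longer available. We can still derive closing words from earlier ones, but each derivation multiplies their length. Section 4.2 shows how to undo this growth, with at most $d$ exceptions along any chain of derivations. A random process then replaces Lemma 3.5.

An *attempt* works with a fixed $R$. If it finds a mismatch, we extend $E$ and start a new attempt.

An attempt maintains a tree of *nodes*. A node of level $k$ has a partial deterministic automaton $H$ with all states reachable, and a word $u$. The top node has level 1, with $H=R$ and $u=\varepsilon$. The automaton of any other node maps, preserving transitions, into that of its parent. Thus each state *lies over* a state of $R$. The initial state lies over $R(u)$.

A node *covers* $w=w_0w'$ if one of its states over $R(w_0)$ reads $w'$. If a node covers a word, so does its parent.

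The hypothesis has on level $k$ all tuples $(g_1,\dots,g_k)$, where $g_i$ is a state of a node of level $i$ and lies over $g_1$. Transitions are componentwise, and the parent of a tuple omits its last entry. The level of every maximal thread of $w$ is the highest level of a node covering $w$. So the hypothesis is consistent.

Now fix a node $(H,u)$ of level $k$. Put $M=n|H|$, which bounds the size of the product of $H$ with the target. A *lasso* is a pair $(z,v)$ with $v\ne\varepsilon$ and $H(z)=H(zv)\ne\bot$. It stands for the word $uzv^\omega$. It is *positive* if its colour is $\equiv k+1$, and *shallow* if its depth is less than $k$. A positive lasso that is not shallow has depth greater than $k$. Each node keeps a *log* of positive lassos.

### 4.2 Shortening lassos

Consider a periodic word with a periodic family of disjoint nonempty factors, called *marks*. The *mean gap* of a factor that splits no mark is its number of unmarked letters divided by its number of marks. Put $b=2M(M+2)$.

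**Lemma 4.2.** *Suppose a period has between 1 and $2b$ marks, and mean gap $\alpha\ge2M$. One can compute a window, starting in any prescribed period and containing at most $2b$ marks, with the following property. Every run on the window of an automaton with at most $M$ states has a loop that splits no mark, contains a mark, and has mean gap less than $\alpha$.*

*Proof.* On positions not strictly inside marks, define a height that rises by 1 at each unmarked letter and falls by $\alpha$ at each mark. It is periodic. Normalize its maximum to 0. Start the window at a maximum, and take the fewest whole periods containing at least $b$ marks.

It suffices to find $M+1$ positions, in order, with strictly decreasing heights. Two of them carry the same state, and the factor between them is the required loop.

If the height reaches $-M\alpha$ or below, take for $j=0,\dots,M$ the first position of height at most $-j\alpha$. These heights lie in $(-(j+1)\alpha,-j\alpha]$.

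Otherwise, divide $[-M\alpha,0]$ into $2M$ intervals of length $\alpha/2$. Each mark jumps over a whole interval, so some interval $[\theta,\theta+\alpha/2]$ is jumped over $M+2$ times. Between these jumps the height climbs across it $M+1$ times, with upward steps of size 1. In climb $j=0,\dots,M$, take a position with height in $[\theta+M-j,\theta+M-j+1)$. ∎

The procedure **Shrink** takes a positive lasso $(z,W)$ with $W=wcy^n$, where $y$ is a nonempty loop at $h=H(z)$. The word $W^\omega$, extended periodically to the left, carries marks. They are occurrences of one word ending in $y^nw$, and this $y^n$ is read from $h$. The period $W$ begins with the final $w$ of a mark.

If the mean gap is below $2M$, the procedure *succeeds*. Otherwise it takes the window that starts in the period following $uzW^n$. A *candidate* is a factor of the window that is a loop of $H$, splits no mark, contains a mark, and has smaller mean gap. Together with the prefix preceding it, a candidate defines a lasso.

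If some candidate lasso is positive, we continue with it, rotating its period to begin again with the final $w$ of a mark. The states of $H$ along a mark are unchanged. If no candidate is positive, the procedure is *stuck*.

Mean gaps decrease and have denominators at most $2b$, so there are polynomially many iterations. Each period has length at most $2b$ times the sum of the mark length and the initial mean gap.

**Lemma 4.3.** *Suppose Shrink is stuck at $(z,W)$. Consider the at most $2b$ prefixes $u'$ of $uzW^\omega$ that end just before the indicated $y^n$ of a mark in the window. One of them satisfies*
$$\operatorname{depth}(u'y^\omega)>\operatorname{depth}(uzW^\omega).$$
*The same holds with any other prefix in place of $uz$, if the replacement changes neither the colour of the lasso nor those of the candidates.*

*Proof.* The root $q_0\cdot uzW^n$ is periodic for $W$. A deepest thread eventually follows a cycle of $W$-periodic states, and one of these descends from that root. So there is a deepest thread running through the whole window.

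Apply Lemma 4.2 to this thread paired with the run of $H$. It gives a candidate that is a loop at a state $q$ of the thread. Its colour differs from the parity of $q$, so by Lemma 2.3(1) a child of $q$ reads it. Hence a state one level deeper reads the indicated $y^n$, and therefore $y^\omega$. ∎

The words used as $y$ have *generations*. Periods taken from counterexamples have generation 0. If Shrink is stuck at $(z,W)$ and $y$ has generation $i$, then $W$ has generation $i+1$.

**Lemma 4.4.** *If a word of generation $d$ arises, polynomially many queries find a mismatch.*

*Proof.* Let $y_d,\dots,y_0$ be its chain of predecessors. All are loops at the same state $h$. Start with the prefix $u_d$ after which $y_d$ was stuck.

Given $u_i$, repeat the tests that showed $y_i$ stuck, with $u_i$ in place of the original prefix. The two prefixes reach the same state of $R$, so a changed answer gives a mismatch. Otherwise, try as $u_{i-1}$ each prefix from Lemma 4.3. There are at most $(2b)^d$ branches.

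If no answer changes, then on some branch the $d+1$ words $u_iy_i^\omega$ have distinct depths. This is impossible. ∎

We may therefore assume that all generations are below $d$.

### 4.3 Testing safety

A node stores *contexts* $(z,c,y)$, where $y$ is a loop at $H(z)$ with a generation. The test $\operatorname{Safe}(h,w)$ answers yes if some stored context satisfies $H(z)=h=h\cdot wc$ and makes $(z,wcy^n)$ a positive lasso.

For the analysis, let $K$ be the set of tuples $(h,p,h',p')$ with $\operatorname{level}(p)\equiv k+1$ for which some stored context satisfies:

- $H(z)=h=h'\cdot c$, and $q_0\cdot uz$ is the root of $p$;
- $cy^n$ clears $p'$ and leads it to $p$.

The set $K$ only grows and has at most $M^2$ elements. Lemma 2.3(1) gives
$$(h,p,h\cdot w,p\cdot w)\in K\quad\Longrightarrow\quad\operatorname{Safe}(h,w)=\text{yes}.\tag{1}$$

We need two procedures. Both take a positive lasso $(z,wcy^n)$ in which $y^n$ is read from $h=H(z)$.

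**Close** runs Shrink with one mark $y^nw$ per period and logs the resulting lasso $(z',W)$. If Shrink was stuck, it replaces $y$ by $W$. For every prefix $w'$ of $w$ and every $n<j\le2n$, it stores the context $(z'W^n,c',y)$ defined by $w'c'y^n=W^j$. It returns $z'W^n$.

**Lemma 4.5.** *Suppose Close returns $z''$. There is a state $p$ with root $q_0\cdot uz''$, whose level is the depth of the logged lasso, such that $(h,p,h\cdot w',p\cdot w')\in K$ for all prefixes $w'$ of $w$.*

*Proof.* Take a deepest $W$-periodic state $p$ below this root, and choose $j$ divisible by its period. Then $c'y^n$ leads $p\cdot w'$ to $p$. It ends with $W^n$, so it clears $p\cdot w'$ by Lemma 2.3(2). ∎

**Return** assumes that $w$ begins with $v^n$, where $v$ is a loop at $h$. It runs Shrink on the period $(wcy^n)^2$, with the single mark $wcy^nw$. If Shrink is stuck at $(z',W)$, Return starts again from $(z',W^{n+1})$, with $W$ in the role of $y$. This happens fewer than $d$ times.

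On success, some gap $\gamma$ between marks has length less than $2M$. Rotating to the $w$ that precedes this gap gives a positive lasso with period of the form $(w\gamma v^n)c'y^n$. The word $w\gamma v^n$ is a loop at $h$.

Below, Return is applied only to lassos obtained from stored contexts. Close is applied only to results of Return and to lassos $(z,v^{2n})$ with $w=v^n$ and $y=v$ of generation 0.

**Lemma 4.6.** *If all words $w$ and all words of generation 0 have length at most $\Omega$, then all periods have length polynomial in $M$ and $\Omega$.*

*Proof.* In a stored context, $|c|\le 2n|W|$. Here either $W=y$, or Shrink succeeded and $|W|\le2b(n|y|+\Omega+2M)$. Consequently every call of Shrink with a word $y$ handles periods of length at most $\operatorname{poly}(M)\,(|y|+\Omega)$. The same bound holds for a word of the next generation that the call produces. There are at most $d$ generations. ∎

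Each iteration of Shrink adds only polynomially many letters to a prefix $z$.

### 4.4 Finding a new node

A node also keeps a list $X$ of words, to which we only append. To create a child from a positive lasso $(z,v)$, put $h=H(z)$ and append all prefixes of $v^{M+1}$ to $X$. Start with $U=v^n$, the lasso $(z,Uv^n)$, and $y=v$. Perform $\tau$ rounds, where $\tau$ is chosen below.

1. Apply Close with $w=U$, obtaining $z_U$.
2. Run a deterministic version of $L^*$ on $\{x:\operatorname{Safe}(h,Ux)=\text{yes}\}$. Answer its equivalence queries with the first misclassified word of $X$, and stop when there is none. Give up if it exceeds the size or time bounds for a DFA with $M+1$ states.
3. Choose uniformly one of the tested words $x$ with answer yes; $\varepsilon$ is such a word. Apply Return with $w=Ux$, and replace $U$ by $Ux\gamma v^n$.

Let $J$ be a polynomial bound, in $M$ and the total length of $X$, on the number and lengths of the words $x$ tested in a round.

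Select one round uniformly. If $L^*$ gave up in it, abort. Otherwise let $\mathcal D$ be its DFA. The child's automaton is the product of $H$ with the accepting part of $\mathcal D$, restricted to what is reachable from $h$ paired with the initial state. The child's word is $uz_UU$, with $U$ as in the selected round.

Define
$$Y(K,h,p,r)=\{x:(h,p,h\cdot x,r\cdot x)\in K\}.$$
This language has a DFA with at most $M+1$ states. A round is *exact* if all answers in step 2 agree with $Y(K,h,p,r)$, where $p$ comes from Lemma 4.5 and $r=p\cdot U$.

**Lemma 4.7.** *The selected round fails to be exact with probability at most $Jn(M+1)/\tau$. If it is exact, the child reads $v^\omega$ from its initial state.*

*Proof.* For $q\in Q$, count the distinct pairs visited by the run from $(h,q)$ on $U$. Count $M+1$ if $q$ does not read $U$. The sum $\Phi$ of these numbers is at most $n(M+1)$, and it never decreases when $U$ is extended.

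By (1), a round that is not exact has a tested word $x\notin Y(K,h,p,r)$ with answer yes. By Lemma 4.5, either $p$ does not read $Ux$, or $(h\cdot x,p\cdot Ux)$ was not visited on $U$. Choosing this $x$ increases $\Phi$, and this happens with probability at least $1/J$. So the expected number of inexact rounds is at most $Jn(M+1)$.

Since $U$ ends with $v^n$, its run from $(h,p)$ has traversed the entire $v$-cycle of $(h,r)$. Thus all prefixes of $v^\omega$ belong to $Y(K,h,p,r)$. In an exact round, $\mathcal D$ accepts all prefixes of $v^{M+1}$ and has at most $M+1$ states. So it accepts all prefixes of $v^\omega$. ∎

### 4.5 Active learning algorithm

Automata of level $k$ have at most $\sigma_k$ states, where $\sigma_1=n$ and $\sigma_{k+1}=\sigma_k(n\sigma_k+1)$. Put $M_k=n\sigma_k$ and define budgets
$$C_k=(M_k^2+1)\,\sigma_k\,n^2\,(M_k+1)+1\quad(k<d),\qquad C_d=0.$$

An attempt starts with the top node and repeats the following steps.

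1. Submit the hypothesis, and stop if it is correct. Otherwise let $u'v^\omega$ be the counterexample. Choose a covering node $(H,u)$ of the highest level $k$.
2. The covering run gives a lasso $(z,v^\ell)$, with $|z|,\ell\le|H|$, and a number $j\le |R|$ such that $R(uz)=R(u'v^j)$. If the lasso is not positive, we have a mismatch. Otherwise log it.
3. If the node has so far created fewer than $C_k$ children, create a child from this lasso.
4. Otherwise the node is *exhausted*. If it is the top node, abort. If not, delete it with its subtree, and append $z'v'^n$ to its parent's list for every $(z',v')$ in its log.

**Lemma 4.8.** *If all selected rounds are exact, every exhausted node has a shallow lasso in its log. In particular, the top node is never exhausted.*

*Proof.* We use downward induction on $k$. On level $d$, every positive lasso is shallow.

Let $k<d$, and suppose the log of an exhausted node has no shallow lasso. Give each child it created the signature $(K,h,p,r,\mathcal D)$ of the selected round. By Lemma 4.5, $r$ has level greater than $k$.

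Over the life of the node, $K$ takes at most $M_k^2+1$ values. For fixed $(K,h,p,r)$, there are at most $M_k+1$ possibilities for $\mathcal D$. This is because appending to $X$ only prolongs the same run of $L^*$, whose successive hypotheses grow strictly. Hence two children have the same signature.

By Lemma 4.7, the earlier child would have covered the counterexample that produced the later one. So it had already been exhausted. By induction, its log contained a shallow lasso $(z',v')$, of depth at most $k$.

The word $z'v'^n$ was in $X$ when the later child was created, and $\mathcal D$ accepts it. By exactness, $r$ reads this word, and hence reads $z'v'^\omega$. But the word of the earlier child leads to the root of $r$. So that lasso has depth greater than $k$, a contradiction. ∎

*Proof of Theorem 4.1.* An attempt creates at most $C=\sum_{k\le d}\prod_{i<k}C_i$ nodes, and $C$ is polynomial for fixed $d$. Every counterexample creates a node, deletes one, or ends the attempt. By Lemma 2.5, $n$ attempts suffice. Choose $\tau=2Cn\cdot Jn(M+1)$ in each creation. With probability at least $1/2$ all selected rounds are exact, and then the algorithm ends with a correct hypothesis.

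We bound the lengths by downward induction on the level. The list $X$ of a node comes from counterexamples and from the logs of its children, so it has polynomial total length. Therefore $J$ and $\tau$ are polynomial. A round extends $U$ by at most $J+2M+n|v|$ letters, so $\Omega$ is polynomial. By Lemma 4.6, the node's own log and work are polynomial too. The words $u$ only add up along a branch and do not enter any list $X$.

Finally, try $n=1,2,\dots$, with at most $n$ attempts each. Move on after an abort, if $R$ exceeds $n$ states, or if generation $d$ arises without a mismatch. With these cut-offs, each value of $n$ takes time polynomial in $n$ and $m$. Each $n\ge N$ succeeds with probability at least $1/2$. ∎

## 5 Active Learning with Compressed Queries

A *straight-line program* defines a word by an acyclic list of concatenations, starting from letters.

**Theorem 5.1.** *A deterministic algorithm learns every ω-regular language in time polynomial in $N$ and $m$, using equivalence queries and membership queries given by straight-line programs. Every hypothesis has at most $N$ states.*

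### 5.1 Overview and Challenges

Compression lets us use idempotent powers, so lengths are no longer an obstacle. The remaining challenge is that correcting a component invalidates everything below it, which can cost a polynomial factor per level. We therefore work in *epochs*, each of which rebuilds the whole hypothesis. Only $E$ and a pool $X$ of words survive an epoch. Initially $X=\{\varepsilon\}$.

The *rank* of a word is $\operatorname{rk}(x)=|Q\cdot x|$, not counting $\bot$. Let $\kappa(p)$ be the least rank of a clearing loop at $p$ in $X$, or $N+1$ if there is none. An epoch makes *progress* if at least one of the following happens:

- it extends $E$ by Lemma 2.5;
- it enlarges the set $\{(q,q',q\cdot t,q'\cdot t):q,q'\in Q,\ t\in X\}$;
- it decreases some $\kappa(p)$.

This can happen only $O(N^4)$ times. We will show that every unsuccessful epoch makes progress.

Put $\pi=n!$. Every word $x^\pi$ acts idempotently on every partial automaton with at most $n$ states. For such a power $e$, define
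$$e\circ y=(eye)^\pi,\qquad y^\sharp=e(ye)^{\pi-1}.$$
Call $y$ *neutral* if $\operatorname{rk}(eye)=\operatorname{rk}(e)$, that is, if $ye$ permutes the fixed states of $e$. We use three immediate facts.

- **(I1)** Every state fixed by $e\circ y$ is fixed by $e$, and $\operatorname{rk}(e\circ y)\le\operatorname{rk}(y)$. If $e,y$ are loops at $p$ and one clears $p$, then $e\circ y$ is a clearing loop at $p$.
- **(I2)** If $y$ is neutral, then $e\circ y$ acts as $e$, and $yy^\sharp$ fixes every state that $e$ fixes. Otherwise $\operatorname{rk}(e\circ y)<\operatorname{rk}(e)$.
- **(I3)** If $y_1ey_2$ is neutral, then so is $y_1$.

By Lemma 2.3, $\chi(uv^\omega)$ depends on $v$ only through its action on $Q$.

### 5.2 Building a hypothesis

An epoch starts with the component $R$. Every further component $\nu$, of level $k$, has an *anchor* $h$ of level $k-1$ and a *seed* $v$. The seed is a $\pi$-th power with $\chi(h,v)\equiv k$. It fixes $h$, but no child of $h$ present when $\nu$ is created.

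To *refine* a word $e$ by a list of loops at $h$, consider each $y$ in turn and replace $e$ by $e\circ y$ if $\chi(h,e\circ y)\equiv k$. The *marker* $e$ of $\nu$ is $v$ refined by those words of $X$ that are loops at $h$.

A word $x$ is *accepted* if it is a loop at $h$ and $\chi(h,e\circ x)\equiv k$. Put
$$\operatorname{row}(x)=\bigl(h\cdot x,\ \{t\in X:xt\text{ is accepted}\}\bigr),$$
or $\operatorname{row}(x)=\bot$ if this set is empty. Note that $\varepsilon$ is accepted. The component is the exploration of the rows other than $\bot$, and the parent of a row is its first entry. We write $\nu(x)$ for the state reached by $x$ from $\operatorname{row}(\varepsilon)$.

The epoch repeatedly looks for an error. If the hypothesis is inconsistent, Lemma 2.4 and a membership query provide one. Otherwise we ask an equivalence query. After passing to a $\pi$-th power and prolonging the prefix, we have a word $uv^\omega$ and a state $h$ with root $R(u)$ such that:

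- $v$ fixes $h$ but no child of $h$;
- $\chi(uv^\omega)\not\equiv\operatorname{level}(h)$.

If $\chi(h,v)\ne\chi(uv^\omega)$, we extend $E$ and end the epoch. Otherwise we create a component with anchor $h$ and seed $v$.

As soon as there are $n+1$ states, we stop, even in the middle of an exploration, and perform an audit. Only the last component can be incomplete, and it has no children.

### 5.3 The audit

The audit constructs a set $A_\nu$ of words for each component $\nu$, and adds words to $X$ at its end.

**Paths.** For a state $g$ of $\nu$, put $w_{\nu,g}=s_g$. Suppose instead that $g$ lies in or below a child component $\lambda$ of $\nu$, with anchor $h$ and marker $e$. Then put $w_{\nu,g}=s_h\,e\,w_{\lambda,g}$. This word reaches the ancestor of $g$ in $\nu$. Put all $w_{\nu,g}$ into $A_\nu$.

**Siblings.** In a component other than $R$, for a word $x$ with $\operatorname{row}(x)\ne\bot$, choose $t\in X$ with $xt$ accepted and put $\bar x=t(xt)^\sharp$.

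Let $\nu,\nu'$ have the same parent component, with $\nu$ older, and let $v'$ be the seed of $\nu'$. Consider all $x=w_{\nu,g}$ and $x'=w_{\nu',g'}$ whose rows are not $\bot$ and have the same first entry. Put
$$x\,\bar x'\,v'\,x'\,\bar x\tag{2}$$
into $A_\nu$, computing each bar in its own component.

**Components.** Process the components $\nu\ne R$, children before parents. Let $h$ be the anchor and $e$ the marker.

1. Suppose $\nu$ is complete and $\operatorname{row}(x)\ne\nu(x)$ for some $x\in A_\nu$. Then the two differ on some column in $X$. Binary search as in Lemma 2.5, treating $\bot$ as accepting nothing, gives a *defect*. This consists of $x_1,t$ with $x_1t$ accepted, such that either $\operatorname{row}(x_1)=\bot$, or a further word $x_2$ has the same row as $x_1$ while $x_2t$ is not accepted. For one defect, add $x_1$ and (if present) $x_2$ to $A_\nu$, and reserve $t^*=t(x_1t)^\sharp$ for the pool.
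2. Let $Z$ be the set of loops at $h$ in $A_\nu(X\cup\{t\})$. A *product* is a concatenation of at most three words from $Z\cup\{y^\sharp:y\in Z\}$. Test all products for acceptance. Let $f$ be $e$ refined by all products, and reserve $f$ for the pool.
3. *Export* the words in $A_\nu\cup\{f\}\cup fX\cup x_1X$. That is, for each such $x$, put $s_hex$ into the set of the parent component.

If there is no defect, omit $t$ and $x_1X$.

**Roots.** For every $u\in A_R$, check whether $(u,w)$ is a mismatch. Do this for all $w\in E$, and for all $w=y^\omega$ such that a colour $\chi(h,y)$ was asked during the epoch. If there is a mismatch, extend $E$ once. Finally, add the reserved words to $X$.

### 5.4 Correctness

In the next two proofs, $X$ is the pool before the additions.

**Lemma 5.2.** *Suppose an audit makes no progress. There are target states $p_\nu$, with $p_R=q_0$, satisfying the following for all $x,x'\in A_\nu$.*

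1. *If $\operatorname{row}(x)\ne\bot$, then $p_\nu$ reads $x$. If $p_\nu\cdot x=p_\nu\cdot x'$, then $\operatorname{row}(x)=\operatorname{row}(x')$.*
2. *If $\nu$ is complete, then $\operatorname{row}(x)=\nu(x)$.*
3. *Suppose $\nu$ has level $k\ge2$, parent $\mu$, anchor $h$ and marker $e$. Then $p_\nu$ is a proper descendant of $p_\mu\cdot s_he$, has level $\equiv k$, and has $e$ as a clearing loop. Whenever $\bar x$ is defined, $x\bar x$ is a loop at $p_\nu$.*

*Proof.* For $R$, the claims follow from the absence of mismatches. Suppose they hold for $\mu$. Then $\hat p=p_\mu\cdot s_he$ is defined, and for exported words $x,x'$,
$$h\cdot x\ne\bot\ \Rightarrow\ \hat p\cdot x\ne\bot,\qquad \hat p\cdot x=\hat p\cdot x'\ \Rightarrow\ h\cdot x=h\cdot x'.\tag{3}$$

Both $\varepsilon$ and $f$ are exported. So $A_R$ contains words leading to the roots of $\hat p$ and $\hat p\cdot f$, and both words lead in $R$ to the root of $h$. As there is no mismatch, Lemma 2.3 can be used at either target root to evaluate every colour $\chi(h,y)$ that was asked.

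Choose a descendant $p=p_\nu$ of $\hat p$ that is fixed by $e$ and has no fixed child. Then $e$ clears $p$, and $\operatorname{level}(p)\equiv k$. Since $\operatorname{level}(\hat p)\equiv k-1$, the descendant is proper. By (I1), every product that is a loop at $p$ is accepted. By (I2), every neutral product is accepted.

*Every accepted product is neutral.* Otherwise, consider the first counterexample in the refinement defining $f$. Until that point the current word acts as $e$. So this product is used, and $\operatorname{rk}(f)<\operatorname{rk}(e)$.

Choose a descendant $p'$ of $\hat p\cdot f$ that is fixed by $f$ and has no fixed child. Then $f$ clears $p'$, and $\operatorname{level}(p')\equiv k$. Since $\kappa(p')$ does not decrease, $X$ contains a clearing loop $y$ at $p'$ with $\operatorname{rk}(y)\le\operatorname{rk}(f)$. Applying (3) to $f$ and $fy$ shows that $y$ is a loop at $h$.

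So $y$ was considered in the construction of the marker. The current word $e_1$ at that moment fixed $p'$, by (I1). Thus $e_1\circ y$ was a clearing loop at $p'$ and passed the test. Consequently $\operatorname{rk}(e)\le\operatorname{rk}(y)\le\operatorname{rk}(f)$, a contradiction.

Claim 3 now follows from (I2).

*Claim 1.* Suppose $xt$ is accepted, with $t\in X$. Then $xt(xt)^\sharp$ is a loop at $p$, so $p$ reads $x$. If $p\cdot x'=p\cdot x$, then $h\cdot x'=h\cdot x$ by (3). The word $x't(xt)^\sharp$ is then a product and a loop at $p$, and so is neutral. By (I3), $x't$ is neutral, hence accepted. Symmetry gives equal rows.

*Claim 2.* Suppose there was a defect. The word $t^*$ leads $p\cdot x_1$ to $p$. No new quadruple is added, so some $t_0\in X$ agrees with $t^*$ on $p\cdot x_1$ and, if $x_2$ is present, on $p\cdot x_2$. The latter state is defined by Claim 1.

Now $x_1t_0$ is a loop at $p$. By (3) it is a loop at $h$, so it is accepted. Thus $\operatorname{row}(x_1)\ne\bot$, and $x_2t_0$ is accepted as well. The word
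$$(x_2t)\,(x_1t)^\sharp\,(x_2t_0)^\sharp$$
is a product and a loop at $p$. It is therefore neutral, and (I3) makes $x_2t$ neutral. So $x_2t$ is accepted, contradicting the defect. ∎

**Lemma 5.3.** *Every audit makes progress.*

*Proof.* Suppose not. For a hypothesis state $g$ in a component $\lambda$, put $\varphi(g)=p_\lambda\cdot s_g$. We show that $\varphi$ is injective, which contradicts $n+1>N$.

By Lemma 5.2, if $\nu$ contains an ancestor of $g$, then that ancestor is $\operatorname{row}(w_{\nu,g})$. Moreover, $p_\nu\cdot w_{\nu,g}$ is an ancestor of $\varphi(g)$.

Suppose $\varphi(g)=\varphi(g')$. We prove, by induction on $k$, that the ancestors of $g$ and $g'$ on every common level $k$ coincide. Let their components be $\nu,\nu'$, and put
$$x=w_{\nu,g},\quad x'=w_{\nu',g'},\quad q=p_\nu\cdot x,\quad q'=p_{\nu'}\cdot x'.$$
One of $q,q'$ is an ancestor of the other. If $\nu=\nu'$, they have the same level and are equal, so Lemma 5.2(1) applies.

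Otherwise, assume that $\nu$ is older. By induction the two rows have the same first entry, so the word $y$ in (2) belongs to $A_\nu$. It is a loop at the anchor of $\nu$. Its middle part $\bar x'v'x'$ is a clearing loop at $q'$. Indeed, $\bar x'$ leads $q'$ to $p_{\nu'}$ and ends with the marker, and $v'$ fixes $p_{\nu'}$ by (I1).

If $q$ is an ancestor of $q'$, then $y$ is a loop at $p_\nu$. Otherwise, $y$ is a clearing loop at the ancestor of $p_\nu$ on the level of $q'$. In both cases, with $e$ the marker of $\nu$, the word $e\circ y$ is a clearing loop at an ancestor of $p_\nu$ of level $\equiv k$. Hence $y$ is accepted in $\nu$.

The older component is complete, so $\nu(y)\ne\bot$ by Lemma 5.2(2). But then $\nu(x\bar x'v')$ is a child of the anchor of $\nu'$ that is fixed by $v'$. This contradicts the choice of that seed.

Thus one of $g,g'$ is an ancestor of the other. If it were a proper ancestor, their images would have different levels by Lemma 5.2(3). So $g=g'$. ∎

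*Proof of Theorem 5.1.* Try $n=1,2,\dots$. Allow each value one more epoch than the $O(n^4)$ bound on progress, and abandon it if $R$ exceeds $n$ states. By Lemma 5.3, the algorithm succeeds for some $n\le N$. Submitted hypotheses have at most $n$ states.

An epoch has at most $n+1$ components and adds at most two words per component to $X$. Exporting increases the sets $A_\nu$ only additively. So each retained word is built from earlier ones by polynomially many concatenations, powers and suffix extractions, and their number does not depend on word lengths.

A power with exponent at most $\pi$ needs $O(n\log n)$ concatenations. Taking a prefix or suffix does not increase the depth of a straight-line program, and adds a number of rules linear in that depth. Keeping all retained words in one program therefore gives polynomial depth and size. Binary searches have polynomially many steps, and hypotheses can be evaluated on compressed words in polynomial time. ∎

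## 6 Conclusion

Passive learning in polynomial time and data extends from co-Büchi languages to all ω-regular languages. Active learning is polynomial in the standard model for every fixed number of priorities, and without this restriction when membership queries may be compressed.

It remains open whether one polynomial suffices for all ω-regular languages with uncompressed queries. In Section 4 the degree grows with $d$ for two reasons: each level multiplies the work of the levels below it, and each generation multiplies the length of clearing words. Section 5 removes the first cost, but uses words of exponential length. It would also be interesting to know whether Theorem 4.1 can be made deterministic, already for co-Büchi languages.
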